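\documentclass{article}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\epsilon}
\newcommand{\set}[2]{\left\{#1 \colon #2\right\}}
\newcommand{\blank}{{\mkern 2mu\cdot\mkern 2mu}}
\newcommand{\step}[2]{\smallbreak\noindent\textit{Step #1: #2.}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Separation and renormalised energy of N\'eel walls\\ by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider two nonlocal variational models for N\'eel walls in thin ferromagnetic films, one on a
bounded interval and one on the line with an anisotropy term. For both, Ignat and Moser proved
compactness, separation of the walls, and a second order expansion of the energy by
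$\Gamma$-convergence. We give a short, self-contained proof of these results.

A change of variable puts the two models into the same form. Completing a square then splits the
energy exactly into an explicit term, which contains the renormalised energy, and a nonnegative
remainder. The sign of the remainder gives the separation of the walls, and its limit gives the
core energy. The proof needs no minimisers, no Euler-Lagrange equation, and no elliptic estimates.
It also determines how the core energy depends on the angle of the wall.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

A N\'eel wall is a transition layer in a thin ferromagnetic film, across which the magnetisation
$m = (\cos \phi, \sin \phi)$ turns in the plane of the film. It has a narrow core and two
logarithmic tails \cite{Melcher}, through which it interacts with other walls.
DeSimone-Kohn-M\"uller-Otto \cite{DKMO} found the energy of an array of walls to leading order.
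Ignat-Moser \cite{IM16} found the next term, the renormalised energy, for walls at fixed positions
in an interval. In \cite{IM20} they allowed the walls to move, gave a condition that prevents
collisions, and extended the theory to a model on the line. Our purpose is to give a simpler proof of the
main theorems of \cite{IM20}. We use no result of \cite{IM16} or \cite{IM20}, and we obtain the main
theorem of \cite{IM16} along the way.

Throughout, $\alpha \in (0, \pi)$ is fixed, $\eps > 0$ is small, and
\[
c = \cos \alpha, \qquad \Sigma = 2\pi\Z \pm \alpha, \qquad \delta = \eps \log \frac1\eps, \qquad
L = \log \frac1\delta .
\]
Note that $L/|\log \eps| \to 1$ and $\log (\eps L) = -L + o(1)$ as $\eps \searrow 0$.
Given $\phi$, we always write $f = \cos \phi - c$. Given signs $d_1, \dotsc, d_N \in \{\pm 1\}$, we write
\[
\gamma_n = d_n - c \qquad \text{and} \qquad \Gamma = \sum_{n = 1}^N \gamma_n^2 .
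\]
Then $d_n \gamma_n = |\gamma_n| \in (0, 2)$. The $\dot H^{1/2}$-seminorm of a function $g$ on $\R$ is denoted by $[g]$, so
\[
[g]^2 = \frac{1}{2\pi} \int_\R \int_\R \frac{(g(x) - g(x'))^2}{(x - x')^2} \, dx \, dx'.
\]

\subsection{The confined problem}

Here a function $\phi$ is \emph{admissible} if $\phi \in H^1(-1, 1)$ and $\phi(\pm 1) \in \Sigma$.
We extend $f$ by $0$ to $\R$ and set
\[
E_\eps(\phi) = \frac\eps2 \int_{-1}^1 (\phi')^2 \, dx + \frac12 [f]^2 .
\]
The two terms are the exchange energy and the stray field energy. Let $A_N$ be the set of all
$a \in (-1, 1)^N$ with $a_1 < \dotsb < a_N$. For $a \in A_N$ and $d \in \{\pm 1\}^N$, let
$M(a, d)$ be the set of admissible functions with $\cos \phi(a_n) = d_n$ for every $n$.
The renormalised energy is
\begin{equation} \label{eq:W_confined}
W(a, d) = -\frac\pi2 \sum_{n} \gamma_n^2 \log(2 - 2a_n^2)
- \frac\pi2 \sum_{k \neq n} \gamma_k \gamma_n \log \frac{1 + \sqrt{1 - \varrho_{kn}^2}}{\varrho_{kn}},
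\end{equation}
where $\varrho_{kn} = |a_k - a_n|/(1 - a_k a_n)$.

The limits as $\eps \searrow 0$ belong to the set $\Phi$ of $\Sigma$-valued functions of finite
total variation, that is, with finitely many jumps. Let $\phi_0 \in \Phi$. Whenever a jump of $\phi_0$ passes
over a number $j\pi$ with $j \in \Z$, we count one \emph{wall} of sign $(-1)^j$ at the jump point.
Listing the walls in the order in which they are passed, we obtain positions $a_1 \le \dotsb \le a_N$
and signs $d_1, \dotsc, d_N$. The signs alternate within each jump. We call $(a, d)$ the
\emph{transition profile} of $\phi_0$ and set
\[
\iota(\phi_0) = N, \qquad \eta(\phi_0) = \frac\pi2 \Gamma .
\]
We call $\phi_0$ \emph{simple} if the positions are distinct. Since $\Sigma$ and $\pi\Z$ interlace,
these definitions agree with those of \cite{IM20}. For the same reason, every pair
$(a, d) \in A_N \times \{\pm 1\}^N$ is the transition profile of a simple function.

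Finally, let $\theta_N = 0$ for $N \le 2$. For $N \ge 3$, let
\[
\theta_N = \arccos \frac{1}{1 + \sqrt{N'}}, \qquad \text{where $N'$ is the least even integer with $N' \ge N$.}
\]
These are the angles of \cite{IM20}, written in a different way.

\begin{theorem}[Compactness and separation] \label{thm:separation}
Let $(\phi_\eps)_{\eps > 0}$ be admissible functions with $\phi_\eps(-1) = \pm \alpha$ and
$\limsup_{\eps \searrow 0} |\log \eps| E_\eps(\phi_\eps) < \infty$.
\begin{enumerate}
\item There is a sequence $\eps \searrow 0$ along which $\phi_\eps$ converges in $L^2(-1, 1)$ to some $\phi_0 \in \Phi$.
\item Let $\phi_0$ be such a limit and $N = \iota(\phi_0)$. If $\theta_N < \alpha < \pi - \theta_N$ and
\begin{equation} \label{eq:budget}
E_\eps(\phi_\eps) \le \frac{\eta(\phi_0)}{L} + O\left(\frac{1}{L^2}\right)
\end{equation}
along the sequence, then $\phi_0$ is simple.
\end{enumerate}
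\end{theorem}

The next two results hold for all $\alpha \in (0, \pi)$. They involve the \emph{core energy}
\begin{equation} \label{eq:e}
e(\pm 1) = (1 \mp c)^2 \left(e_0 - \frac\pi2 \log(1 \mp c)\right),
\end{equation}
where $e_0$ is an absolute constant, defined in \eqref{eq:e0} below. We abbreviate
\[
\mathcal{E}_\eps(a, d) = \frac{\pi \Gamma}{2L} + \frac{1}{L^2} \left(W(a, d) + \sum_{n = 1}^N e(d_n)\right).
\]

\begin{theorem}[$\Gamma$-convergence] \label{thm:gamma}
Let $\phi_0 \in \Phi$ be simple with transition profile $(a, d)$.
\begin{enumerate}
\item (Lower bound) If admissible functions $\phi_\eps$ converge to $\phi_0$ in $L^2(-1, 1)$, then
$E_\eps(\phi_\eps) \ge \mathcal{E}_\eps(a, d) - o(L^{-2})$.
\item (Upper bound) There are $\phi_\eps \in M(a, d)$, with the same boundary values as $\phi_0$,
such that $\phi_\eps - \phi_0 \to 0$ in $L^2(-1, 1)$ and
$E_\eps(\phi_\eps) \le \mathcal{E}_\eps(a, d) + o(L^{-2})$.\footnote{In particular,
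$\phi_\eps(-1) = \pm\alpha$ if $\phi_0(-1) = \pm\alpha$. This normalisation of $\phi_0$ is tacit in
\cite{IM20}, where the recovery family also takes its boundary values from $\phi_0$.}
\end{enumerate}
\end{theorem}

\begin{theorem}[Renormalised energy] \label{thm:renormalised}
For all $a \in A_N$ and $d \in \{\pm 1\}^N$,
\[
\inf_{M(a, d)} E_\eps = \mathcal{E}_\eps(a, d) + o(L^{-2}) \quad \text{as } \eps \searrow 0.
\]
\end{theorem}

The case $N = 1$ of this expansion determines $e(\pm 1)$. Hence \eqref{eq:e} is a formula for the
function $e$ of \cite{IM16, IM20}, which is defined there as a limit of $\eps$-dependent core energies.

\subsection{The unconfined problem}

In the second model, the domain is $\R$ and an anisotropy term is added:
\[
E_\eps(\phi) = \frac\eps2 \int_\R (\phi')^2 \, dx + \frac12 [f]^2 + \frac12 \int_\R f^2 \, dx .
\]
Now $\phi \in H^1_\loc(\R)$ is admissible if its energy is finite. Then $f \in H^1(\R)$, and so
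$\phi$ has limits $\phi(\pm\infty) \in \Sigma$, which serve as boundary values. The definitions
of $A_N$, $M(a, d)$, and $\Phi$ are as before, with $\R$ in place of $(-1, 1)$. The renormalised energy is
\begin{equation} \label{eq:W_unconfined}
W(a, d) = -\frac\pi2 I_0 \Gamma - \frac\pi2 \sum_{k \neq n} \gamma_k \gamma_n I(|a_k - a_n|),
\end{equation}
where
\[
I(t) = \int_0^\infty \frac{s e^{-s}}{s^2 + t^2} \, ds \qquad \text{and} \qquad I_0 = \int_0^\infty e^{-s} \log s \, ds .
\]

\begin{theorem} \label{thm:unconfined}
Theorems \ref{thm:separation}--\ref{thm:renormalised} hold for the unconfined problem, with the same
function $e$. Here $L^2(-1, 1)$ is replaced by $L^2(\R)$ in the upper bound and by $L^2_\loc(\R)$ elsewhere.
\end{theorem}

The paper \cite{IM20} also studies the critical points of $W$ and applies the theory to prescribed
winding numbers. We do not discuss these questions.

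\subsection{Comparison with earlier work}

The proofs in \cite{IM20} rely on \cite{Ignat} for a bound on the number of walls, and on \cite{IM16} for
the energy of separated walls. The method of \cite{IM16} is to study minimisers and their stray field potentials in the
half-plane, by duality and elliptic estimates. In \cite{IM20}, this
analysis is adapted to the unconfined problem and supplemented by estimates for nearby walls,
by a continuity result for the minimal energy, and by an induction over clusters of walls.

We use one identity instead (Lemma \ref{lem:splitting}). It holds for all admissible functions and all
positions of the walls, in both models. Its remainder is nonnegative even if cores overlap, which is all
that the separation requires. For distinct walls, the remainder converges to a functional that does not
depend on $\eps$, $\alpha$, or the model.

Several ideas are borrowed. Lower bounds by duality with a regularised logarithmic test function
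are the standard tool for N\'eel walls \cite{DKO, IO, Ignat, IM16}, and our identity may be seen as such a
bound with its error term retained. Exact splitting formulas and smeared charges are familiar from
Coulomb and log gases \cite{SS, RS}. Lemma \ref{lem:variation} is a quantitative form of the embedding of the Besov space
$B^{1/2}_{2, 1}$ into the functions of bounded quadratic variation \cite{BP}. The integration over scales in
Lemma \ref{lem:blow-up} is in the spirit of the ball construction \cite{Jerrard, Sandier}.
From \cite{IM20} we take the approximation by step functions, the way of locating the walls, the
computation \eqref{eq:block}, and the Fourier description of $I$. Our change of variable expresses
the M\"obius invariance exploited in \cite{IM16}.

\subsection{A common representation of the two energies} \label{sect:common}

Let $\hat g(\xi) = \int_\R e^{-i\xi x} g(x) \, dx$. We recall that
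$[g]^2 = \frac{1}{2\pi} \int_\R |\xi| |\hat g|^2 \, d\xi$ for $g \in L^2(\R)$
\cite[Chapter 7]{LL}. For $g \in H^1(\R)$, this is also the least Dirichlet energy of an extension of $g$
to the upper half-plane. The seminorm is invariant under translations and dilations.

Both energies can be written, for functions on $\R$, as
\begin{equation} \label{eq:common}
E_\eps(\phi) = \frac\eps2 \int_\R w (\phi')^2 \, dx + \frac12 Q(f), \qquad
Q(f) = \frac{1}{2\pi} \int_\R p |\hat f|^2 \, d\xi ,
\end{equation}
with $w$ and $p$ as in the following table. The table also defines a kernel $K$.
\[
\begin{array}{l|ccc}
 & w(x) & p(\xi) & K(x) \\ \hline
\text{confined} & \cosh^2 x & \xi \coth(\pi\xi/2) & \log \coth(|x|/2) \\
\text{unconfined} & 1 & 1 + |\xi| & I(|x|)
\end{array}
\]
For the unconfined problem this is immediate. For the confined problem, we substitute $x = \tanh s$. This
produces the weight $\cosh^2 s$ in the exchange energy. Let $g(s) = f(\tanh s)$. Since
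\[
\frac{dx \, dx'}{(x - x')^2} = \frac{ds \, ds'}{\sinh^2(s - s')} \qquad \text{and} \qquad
\int_{|x'| > 1} \frac{dx'}{(x - x')^2} = \frac{2}{1 - x^2} = 2 \frac{ds}{dx},
\]
we have
\[
[f]^2 = \frac2\pi \int_\R g^2 \, ds + \frac{1}{2\pi} \int_\R \int_\R \frac{(g(s) - g(s'))^2}{\sinh^2(s - s')} \, ds \, ds' .
\]
By Plancherel's theorem and the expansion $\sinh^{-2} t = 4\sum_{j \ge 1} j e^{-2j|t|}$, this form has the symbol
\[
\frac2\pi + \frac1\pi \int_\R \frac{1 - \cos \xi t}{\sinh^2 t} \, dt
= \frac2\pi + \frac4\pi \sum_{j \ge 1} \frac{\xi^2}{\xi^2 + 4j^2} = \xi \coth \frac{\pi\xi}{2}.
\]
From now on we use the new variable, and we call it $x$ again. In both models, the admissible
functions are then the functions in $H^1_\loc(\R)$ of finite energy, and they satisfy $f \in H^1(\R)$.

We need only the following properties. First, $w \ge 1$ is continuous and
$\max\{|\xi|, \frac12\} \le p \le |\xi| + 1$, so that
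\begin{equation} \label{eq:Q}
[g]^2 \le Q(g) \le [g]^2 + \|g\|_{L^2}^2 \le C \|g\|_{H^1}^2 \qquad \text{and} \qquad \|g\|_{L^2}^2 \le 2Q(g).
\end{equation}
Second, $K \in L^1(\R) \cap H^1(\{|x| > 1\})$ and
\begin{equation} \label{eq:K}
\hat K = \frac{\pi}{p}, \qquad K(x) = -\log |x| + K_0(x) \quad \text{with $K_0$ locally Lipschitz on $\R$.}
\end{equation}
Indeed, in the confined case, $K = 2\sum_{j \text{ odd}} e^{-j|x|}/j$ has the transform
$\sum_{j \text{ odd}} 4/(j^2 + \xi^2) = \frac\pi\xi \tanh \frac{\pi\xi}{2}$, and $K_0$ is smooth with
$K_0(0) = \log 2$. In the unconfined case,
\[
K(x) = \int_0^\infty \frac{t e^{-t|x|}}{1 + t^2} \, dt, \qquad
\hat K(\xi) = \int_0^\infty \frac{2t^2 \, dt}{(1 + t^2)(\xi^2 + t^2)} = \frac{\pi}{1 + |\xi|}.
\]
The first formula shows that $K \le x^{-2}$ and $|K'| \le 2|x|^{-3}$. An integration by parts in the definition of $I$ gives
$K_0(x) = \int_0^\infty e^{-s} \log \sqrt{s^2 + x^2} \, ds$, whence $K_0(0) = I_0$ and $|K_0'| \le \pi/2$.

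Third, both \eqref{eq:W_confined} and \eqref{eq:W_unconfined} now read
\begin{equation} \label{eq:W}
W(a, d) = -\frac\pi2 \sum_n \gamma_n^2 \bigl(K_0(0) - \log w(a_n)\bigr) - \frac\pi2 \sum_{k \neq n} \gamma_k \gamma_n K(a_k - a_n),
\end{equation}
because $\varrho_{kn} = \tanh |a_k - a_n|$ in the new variable.

Convergence in $L^2(-1, 1)$ in the old variable implies convergence in $L^2_\loc(\R)$ in the new one.
The converse holds for uniformly bounded functions, and also if the differences tend to $0$ in $L^2(\R)$.
It therefore suffices to prove the statements of Theorem \ref{thm:unconfined} for the functional
\eqref{eq:common}, with a uniform bound in the compactness statement.

\section{Analysis of colliding walls}

\subsection{Compactness}

We count walls by means of the quadratic variation
\[
V(g) = \sup_{x_0 < \dotsb < x_n} \Biggl(\sum_{j = 1}^n (g(x_j) - g(x_{j - 1}))^2\Biggr)^{1/2},
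\]
which is a seminorm.

\begin{lemma} \label{lem:variation}
If $\phi$ is admissible and $\eps \le \frac12$, then $V(f)^2 \le C |\log \eps| E_\eps(\phi)$.
\end{lemma}

\begin{proof}
Real numbers satisfy $(s - t)^2 \le 2\bigl|s|s| - t|t|\bigr|$. Hence, for $g \in H^1(\R)$,
\[
V(g)^2 \le 2 \int_\R |(g|g|)'| \, dx \le 4 \|g\|_{L^2} \|g'\|_{L^2}.
\]
Let $J = \lceil \log_2 \frac1\eps \rceil$. Write $f = f_0 + \dotsb + f_{J + 1}$ by restricting $\hat f$ to the sets
$\{|\xi| \le 1\}$, $\{2^{j - 1} < |\xi| \le 2^j\}$ for $1 \le j \le J$, and $\{|\xi| > 2^J\}$.
The product $\|f_j\|_{L^2} \|f_j'\|_{L^2}$ is at most $2Q(f_j)$ for $j \le J$, and at most
$\eps \|f'\|_{L^2}^2$ for $j = J + 1$. As $|f'| \le |\phi'|$, we obtain
\[
V(f)^2 \le (J + 2) \sum_j V(f_j)^2 \le 4(J + 2) \left(2Q(f) + \eps \|f'\|_{L^2}^2\right) \le 16 (J + 2) E_\eps(\phi). \qedhere
\]
\end{proof}

\begin{proposition} \label{prop:compactness}
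Let $\phi_\eps$ be admissible with $\phi_\eps(-\infty) = \pm\alpha$ and $|\log \eps| E_\eps(\phi_\eps) \le C$.
Then the functions $\phi_\eps$ are uniformly bounded, and along a sequence $\eps \searrow 0$ they converge in
$L^2_\loc(\R)$ to an element of $\Phi$.
\end{proposition}

\begin{proof}
Let $\beta = \frac12(1 - |c|)$. The set $\set{\theta \in \R}{|\cos \theta - c| \le \beta}$ is a disjoint union of compact
intervals $Z_\sigma \ni \sigma$, one for each $\sigma \in \Sigma$, on which $|\sin \theta|$ is bounded away from $0$. Each gap
between two of them contains a multiple of $\pi$, and there $|\cos \theta - c| \ge 2\beta$.

Define $\psi_\eps(x) = \sigma$ if $Z_\sigma$ is the last of these intervals visited by $\phi_\eps$ on
$(-\infty, x]$. Then $\psi_\eps(-\infty) = \pm\alpha$, and $\psi_\eps$ jumps, by less than $2\pi$, each time that
$\phi_\eps$ has crossed a gap. During such a crossing, $f_\eps$ oscillates by at least $\beta$. Hence there are
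at most $V(f_\eps)^2/\beta^2$ jumps, and this number is bounded by Lemma \ref{lem:variation}. So $\psi_\eps$ is uniformly bounded,
and a subsequence converges almost everywhere and in $L^2_\loc(\R)$ to an element of $\Phi$.

Moreover, $|\phi_\eps - \psi_\eps| \le C|f_\eps|$. Where $|f_\eps| \le \beta$, this is true because
$\phi_\eps \in Z_{\psi_\eps}$. Elsewhere it is true because $|\phi_\eps - \psi_\eps| \le 2\pi$.
Thus $\phi_\eps$ is uniformly bounded, and $\|\phi_\eps - \psi_\eps\|_{L^2}^2 \le C E_\eps(\phi_\eps) \to 0$ by \eqref{eq:Q}.
\end{proof}

The walls of the limit can be found in the approximating functions.

\begin{lemma} \label{lem:locate}
Suppose that admissible functions $\phi_\eps$ converge in $L^2_\loc(\R)$ to $\phi_0 \in \Phi$, with
transition profile $(a, d)$. Then for small $\eps$, there are $b^\eps \in A_N$ with
$\phi_\eps \in M(b^\eps, d)$ and $b^\eps \to a$.
\end{lemma}

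\begin{proof}
Fix a bounded open interval containing the jumps of $\phi_0$. Let $t_\eps \searrow 0$ so slowly that the integral of
$(\phi_\eps - \phi_0)^2$ over this interval is $o(t_\eps)$. On either side of each jump, within distance $t_\eps$, there is
then a point where $\phi_\eps - \phi_0 = o(1)$. Between these two points, $\phi_\eps$ attains the required multiples of
$\pi$ in the required order, by the intermediate value theorem.
\end{proof}

\subsection{Blow-up of the interaction energy}

\begin{lemma} \label{lem:blow-up}
Let $\theta_N < \alpha < \pi - \theta_N$ and $2 \le N_0 \le N$, and let $d_1, \dotsc, d_{N_0}$ alternate. There are
$\kappa, C > 0$ such that if $b_1 < \dotsb < b_{N_0}$ and $r > 0$ satisfy $b_{N_0} - b_1 + r \le 1$, then
\[
\sum_{k < n} \gamma_k \gamma_n \log(b_n - b_k + r) \ge \kappa \log \frac{1}{b_{N_0} - b_1 + r} - C.
\]
\end{lemma}

\begin{proof}
Consider a block of $j \ge 2$ consecutive indices, and let $s$ be the sum of its signs. Summing over the block, we find
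\begin{equation} \label{eq:block}
2\sum_{k < n} \gamma_k \gamma_n = (s - jc)^2 - (j - 2sc + jc^2) =
\begin{cases}
j\bigl((j - 1)c^2 - 1\bigr) & \text{if $j$ is even}, \\
(j - 1)(jc^2 - 2sc - 1) & \text{if $j$ is odd},
\end{cases}
\end{equation}
as $s = 0$ in the first case and $s = \pm 1$ in the second. This is negative for $j = 2$. For $j \ge 3$, the hypothesis says that
$\sqrt{N'} |c| < 1 - |c|$. Thus $(j - 1)c^2 < 1$ for even $j$, while
$jc^2 + 2|c| - 1 = (j + 1)c^2 - (1 - |c|)^2 < 0$ for odd $j$. So there is $\kappa > 0$ with
$\sum_{k < n} \gamma_k \gamma_n \le -\kappa$ for every block.

Let $g_i = b_{i + 1} - b_i + r$ and $g_{kn} = \max_{k \le i < n} g_i$. Then $g_{kn} \le b_n - b_k + r \le N g_{kn}$.
Up to a bounded error, the sum in the statement is therefore
\[
\sum_{k < n} \gamma_k \gamma_n \log g_{kn} = \int_0^1 \Biggl(-\sum_{k < n, \ g_{kn} < t} \gamma_k \gamma_n\Biggr) \frac{dt}{t}.
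\]
For a given $t$, cut the list of indices between $i$ and $i + 1$ whenever $g_i \ge t$. Then $g_{kn} < t$ exactly when $k$ and $n$
lie in the same piece. Hence the bracket is always nonnegative, and it is at least $\kappa$ for $t > b_{N_0} - b_1 + r$.
\end{proof}

\subsection{Energy estimates}

Fix an even function $\nu \in C_0^\infty(-\frac14, \frac14)$ with $\nu \ge 0$ and $\int \nu = 1$, and set
$\ell = \nu * \log|\blank|$. Then $\ell$ is smooth, and
\begin{equation} \label{eq:ell}
\ell(y) = \log |y| + O(1/|y|), \qquad \ell'(y) = O(1/|y|) \qquad \text{as } |y| \to \infty.
\end{equation}
Given positions $b_n$, signs $d_n$, and radii $r_n > 0$, we smear the charge $\gamma_n$ around $b_n$ and form the potential:
\[
\nu_n(x) = \frac{1}{r_n} \nu\left(\frac{x - b_n}{r_n}\right), \qquad \mu = \sum_{n = 1}^N \gamma_n \nu_n, \qquad U = K * \mu .
\]

\begin{lemma}[Splitting of the energy] \label{lem:splitting}
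Every admissible $\phi$ satisfies
\[
L^2 E_\eps(\phi) = \pi L \Gamma - \frac\pi2 \int_\R U \mu \, dx + R(\phi),
\]
where
\[
R(\phi) = \frac{\eps L^2}{2} \int_\R w (\phi')^2 \, dx - \pi L \sum_n |\gamma_n| \int_\R (1 - d_n \cos \phi) \nu_n \, dx + \frac12 Q(Lf - U).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:K}, we have $p \hat U = \pi \hat\mu$. Hence
\[
\frac12 Q(Lf) = \frac12 Q(Lf - U) + \pi L \int_\R f \mu \, dx - \frac\pi2 \int_\R U \mu \, dx .
\]
Now insert $\gamma_n f = \gamma_n^2 - |\gamma_n| (1 - d_n \cos \phi)$.
\end{proof}

The potential energy $\int U\mu$ enters with a negative sign. This is the reason why walls of opposite signs repel each other.
The following consequence requires no lower bound on the distances between the walls.

\begin{proposition}[A priori lower bound] \label{prop:a_priori}
Let $N \ge 1$ and $r = \eps L/(2N)$. If $b \in A_N$ stays in a bounded set and $\phi \in M(b, d)$, then for small $\eps$,
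\[
L^2 E_\eps(\phi) \ge \frac\pi2 L \Gamma + \pi \sum_{k < n} \gamma_k \gamma_n \log(b_n - b_k + r) - C.
\]
\end{proposition}

\begin{proof}
Use Lemma \ref{lem:splitting} with $r_n = r$ for all $n$. On the support of $\nu_n$,
\[
1 - d_n \cos \phi \le \frac12 (\phi - \phi(b_n))^2 \le \frac r8 \int_\R (\phi')^2 \, dx .
\]
As $\sum_n |\gamma_n| \le 2N$, the negative term in $R(\phi)$ is at most $\frac\pi8 \eps L^2 \int (\phi')^2$ in modulus. Hence $R(\phi) \ge 0$.

Next, $(\ell * \nu)(y) = \log(1 + |y|) + O(1)$ on $\R$ by \eqref{eq:ell}. Thus \eqref{eq:K} gives, for all $k$ and $n$,
\[
\int_\R (K * \nu_k) \nu_n \, dx = -\log r - (\ell * \nu)\left(\frac{b_n - b_k}{r}\right) + O(1) = -\log(|b_n - b_k| + r) + O(1).
\]
For $k = n$, this equals $L + O(1)$. Multiplying by $\gamma_k \gamma_n$ and summing, we obtain $\int U\mu$, and the claim follows.
\end{proof}

\subsection{Proof of compactness and separation}

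\begin{proof}[Proof of Theorem \ref{thm:separation}, for both models]
The first statement follows from Proposition \ref{prop:compactness}. For the second, we may assume that $N \ge 2$. Let $(a, d)$ be the transition
profile of $\phi_0$, and take $b = b^\eps \to a$ from Lemma \ref{lem:locate}. By \eqref{eq:budget} and Proposition \ref{prop:a_priori},
\[
\sum_{k < n} \gamma_k \gamma_n \log(b_n - b_k + r) \le C, \qquad \text{where } r = \frac{\eps L}{2N} \to 0.
\]
The terms with $a_k \neq a_n$ are bounded. Group the other terms according to the jumps of $\phi_0$. By Lemma \ref{lem:blow-up},
every jump with two or more walls contributes a sum that tends to $+\infty$. So there is no such jump.
\end{proof}

\section{Analysis of separated walls}

It remains to find the limit of $R$ when the walls stay apart.

\subsection{The core energy}

Let $X$ be the set of all $v \in H^1_\loc(\R)$ with $v \ge 0$ and $v(0) = 0$. Define
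\[
F(v) = \int_\R (v')^2 \, dy - \pi \int_\R v^2 \nu \, dy + \frac12 [v^2 - \ell]^2, \qquad v \in X.
\]
By the Cauchy-Schwarz inequality,
\begin{equation} \label{eq:poincare}
\pi \int_\R v^2 \nu \, dy \le \frac\pi4 \int_{-1/4}^{1/4} (v')^2 \, dy .
\end{equation}
Hence $F \ge 0$. For $v^2 = \frac12 \log(1 + y^2)$, we have $v' \in L^2(\R)$ and $v^2 - \ell \in H^1(\R)$, so $F(v) < \infty$.
The constant in \eqref{eq:e} is
\begin{equation} \label{eq:e0}
e_0 = \frac\pi2 \int_\R \ell \nu \, dy + \inf_X F .
\end{equation}

\begin{lemma} \label{lem:truncation}
The infimum of $F$ does not change if we require that $v^2 - \ell$ be bounded.
\end{lemma}

\begin{proof}
Let $F(v) < \infty$ and $\zeta(y) = \min\{|y|, 1\}$. The function $v_t = \sqrt{v^2 + t^2 \zeta^2}$ satisfies
$(v_t')^2 \le (v')^2 + t^2 (\zeta')^2$. As $[\zeta^2] < \infty$, it follows that $\limsup_{t \searrow 0} F(v_t) \le F(v)$.
We may therefore assume that $v \ge t$ outside $(-1, 1)$ for some $t > 0$.

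Let $q = v^2 - \ell$ and $q_\lambda = \max\{-\lambda, \min\{q, \lambda\}\}$, so that $[q_\lambda] \le [q]$. Fix $T \ge 1$. If $\lambda$ is large, then
$q_\lambda = q$ in $[-T, T]$, and $\ell + q_\lambda \ge \min\{v^2, \ell + \lambda\} \ge t^2$ elsewhere. Hence
$\tilde v = \sqrt{\ell + q_\lambda}$ belongs to $X$. Almost everywhere, $\tilde v' = v'$ where $|q| \le \lambda$ and
$\tilde v' = \ell'/(2\tilde v)$ where $|q| > \lambda$. Thus
\[
F(\tilde v) \le F(v) + \frac{1}{4t^2} \int_{|y| > T} (\ell')^2 \, dy ,
\]
and the last term tends to $0$ as $T \to \infty$.
\end{proof}

\subsection{Preparation}

Fix $N \ge 1$, $a \in A_N$, and $d \in \{\pm 1\}^N$, and suppose that $b = b^\eps \to a$ as $\eps \searrow 0$. From now on we use
Lemma \ref{lem:splitting} with the radii
\[
r_n = \frac{\eps L w(b_n)}{|\gamma_n|}, \qquad \text{so that} \quad -\log r_n = L - \log w(a_n) + \log |\gamma_n| + o(1).
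\]
By \eqref{eq:K}, the integral $\int (K * \nu_k) \nu_n$ equals $K(a_k - a_n) + o(1)$ for $k \neq n$, and it equals
$-\log r_n - \int \ell\nu + K_0(0) + o(1)$ for $k = n$. Comparing with \eqref{eq:W}, \eqref{eq:e}, and \eqref{eq:e0}, we see that
the splitting becomes
\begin{equation} \label{eq:reduction}
L^2 \bigl(E_\eps(\phi) - \mathcal{E}_\eps(a, d)\bigr) = R(\phi) - \Gamma \inf_X F + o(1),
\end{equation}
where the error does not depend on $\phi$.

Choose $\rho \in (0, 1)$ with $a_{n + 1} - a_n \ge 4\rho$ for all $n < N$. In the interval $D_n = (b_n - \rho, b_n + \rho)$, we use
the variable $y = (x - b_n)/r_n$ together with $x$. By \eqref{eq:K} again,
\begin{equation} \label{eq:U}
U(x) = \gamma_n (L - \ell(y)) - B_n(x) \quad \text{in } D_n, \qquad \|B_n\|_{W^{1, \infty}(D_n)} \le C,
\end{equation}
where $B_n = \gamma_n (L + \log r_n - K_0 * \nu_n) - \sum_{k \neq n} \gamma_k K * \nu_k$ and $C$ is independent of $\eps$.

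For $\phi \in M(b, d)$, we define the rescaled cores $v_n \in X$ by
\[
v_n(y) = \sqrt{\frac{2L}{|\gamma_n|}} \left|\sin \frac{\phi(x) - \phi(b_n)}{2}\right|, \qquad \text{that is,} \quad
1 - d_n \cos \phi = \frac{|\gamma_n| v_n^2}{L}.
\]
Equivalently, $Lf = \gamma_n (L - v_n^2)$. The three terms of $R(\phi)$ then correspond to the three terms of $F$, by the identities
\begin{align}
\left(1 - \frac{|\gamma_n| v_n^2}{2L}\right) \frac{\eps L^2}{2} w(x) \phi'(x)^2 \, dx & = \gamma_n^2 \frac{w(x)}{w(b_n)} v_n'(y)^2 \, dy, \label{eq:first} \\
\pi L |\gamma_n| \int_\R (1 - d_n \cos \phi) \nu_n \, dx & = \pi \gamma_n^2 \int_\R v_n^2 \nu \, dy, \label{eq:second} \\
Lf - U & = B_n - \gamma_n (v_n^2 - \ell) \quad \text{in } D_n. \label{eq:third}
\end{align}
The first of these is the chain rule. The bracket in it equals $\cos^2 \frac12(\phi(x) - \phi(b_n))$ and so lies in $[0, 1]$.

\subsection{A lower bound for the remainder}

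\begin{proposition} \label{prop:lower}
If $b^\eps \to a$ and $\phi_\eps \in M(b^\eps, d)$, then $\liminf_{\eps \searrow 0} R(\phi_\eps) \ge \Gamma \inf_X F$.
\end{proposition}

\begin{proof}
We may assume that the lower limit is less than $+\infty$, and we pass to a sequence that attains it.
Fix $T \ge 1$, and let $[\blank]_T$ denote the seminorm with the double integral restricted to $(-T, T)^2$.
For small $\eps$, the intervals $\{|x - b_n| < Tr_n\}$ are disjoint and lie in $D_n$. Discard the exchange energy outside these intervals.
Use $Q \ge [\blank]^2$, and keep only the pairs of points that lie in the same interval. Then \eqref{eq:first}--\eqref{eq:third} give
\[
R(\phi_\eps) \ge \sum_n \gamma_n^2 \left((1 - o(1)) \int_{-T}^T (v_n')^2 \, dy - \pi \int_\R v_n^2 \nu \, dy
+ \frac12 \bigl[v_n^2 - \ell - \tilde B_n\bigr]_T^2\right).
\]
Here $\tilde B_n(y) = (B_n(b_n + r_n y) - B_n(b_n))/\gamma_n$, which tends to $0$ uniformly in $(-T, T)$ by \eqref{eq:U}.

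Because of \eqref{eq:poincare} and $\pi/4 < 1$, each $v_n$ is bounded in $H^1(-T, T)$. Along a diagonal subsequence, $v_n$ converges to some
$v_n^0 \in X$, weakly in $H^1(-T, T)$ and uniformly in $(-T, T)$ for every $T$. We pass to the limit, using weak lower semicontinuity
in the first term and Fatou's lemma in the third, and then we let $T \to \infty$. This gives
$\lim R(\phi_\eps) \ge \sum_n \gamma_n^2 F(v_n^0) \ge \Gamma \inf_X F$.
\end{proof}

\subsection{An upper bound for the remainder}

\begin{proposition} \label{prop:upper}
Let $b = a$, and let $\phi_0$ be simple with transition profile $(a, d)$. There are $\phi_\eps \in M(a, d)$, equal to $\phi_0$ outside a
compact set and with $|\phi_\eps - \phi_0| \le C(\alpha) |f_\eps|$, such that
$\limsup_{\eps \searrow 0} R(\phi_\eps) \le \Gamma \inf_X F$.
\end{proposition}

\begin{proof}
Fix $v \in X$ such that $F(v) < \infty$ and $q = v^2 - \ell$ is bounded. Fix also $\tau \in (0, \rho)$ so small that
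$|a_n| + 1 \le 1/(2\tau)$ for all $n$. We construct functions with the stated properties, except that
\begin{equation} \label{eq:goal}
\limsup_{\eps \searrow 0} R(\phi_\eps) \le \Gamma F(v) + \omega(\tau),
\end{equation}
where $\omega(\tau) \to 0$ as $\tau \searrow 0$ for fixed $v$. Lemma \ref{lem:truncation} and a diagonal argument then complete the proof.
Below, $\eps$ is small depending on $v$ and $\tau$. Constants $C$ may depend on $v$ but not on $\tau$, constants $C_\tau$ may depend on both,
and neither depend on $\eps$.

\step{1}{insert the cores}
Let
\[
\chi(x) = \min\bigl\{1, \tau^2 \log_+(\tau/|x|)\bigr\}.
\]
Then $\chi = 0$ for $|x| \ge \tau$ and $\chi = 1$ for $|x| \le \tau_0 = \tau \exp(-1/\tau^2)$, and $|x\chi'| \le 1$.
The radial extension of $\chi$ to the half-plane has Dirichlet energy $\pi\tau^2$, so $[\chi] \le \sqrt\pi \tau$.
Set $\chi_n(x) = \chi(x - a_n)$ and $q_n(x) = q((x - a_n)/r_n)$. Let $\chi_0 \colon \R \to [0, 1]$ have compact support, with $|\chi_0'| \le 1$ and
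$\chi_0 = 1$ in $[-1/\tau, 1/\tau]$. Define $f = f_\eps$ by
\[
Lf = \chi_0 U + \sum_n \chi_n (B_n - \gamma_n q_n).
\]

Let $P_n = [a_n - \tau_0, a_n + \tau_0]$ and $P = \bigcup_n P_n$. In $P_n$, we have $Lf = \gamma_n(L - v(y)^2)$ by \eqref{eq:U}.
Moreover, $v(y)^2 \le \ell(y) + C \le L + C$ in $D_n$. As $|\gamma_n| < 2$, there is $\lambda < 1$, independent of $\eps$, such that
\begin{equation} \label{eq:lambda}
\frac{1 - d_n(c + f)}{2} = \frac{|\gamma_n| v^2}{2L} \in [0, \lambda] \quad \text{in } P_n.
\end{equation}
Outside $P$, we have $|\chi_0 U| + |(\chi_0 U)'| \le C_\tau$. Hence $|f| \le C_\tau/L$ there, and $c + f$ stays away from $\pm 1$.

In particular, $|c + f| \le 1$ everywhere. On each component of $\R \setminus \{a_1, \dotsc, a_N\}$, the constant $\phi_0$ lies in an
interval $(j\pi, (j + 1)\pi)$. There we define $\phi_\eps \in [j\pi, (j + 1)\pi]$ by $\cos \phi_\eps = c + f$. Since $c + f(a_n) = d_n$,
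both one-sided limits at $a_n$ equal the multiple of $\pi$ passed by $\phi_0$. So $\phi_\eps$ is continuous. In $P_n$,
\[
|\phi_\eps - \phi_\eps(a_n)| = 2 \arcsin \left(v \sqrt{|\gamma_n|/(2L)}\right),
\]
and \eqref{eq:lambda} shows that $\phi_\eps \in H^1_\loc(\R)$. As $\phi_\eps = \phi_0$ outside the support of $\chi_0$, we have
$\phi_\eps \in M(a, d)$. Its rescaled cores agree with $v$ in $P_n$. Finally, $|\phi_\eps - \phi_0| \le C(\alpha)|f|$, because the cosine is
injective on $[j\pi, (j + 1)\pi]$ with nonzero derivative at $\phi_0$.

\step{2}{estimate the local terms}
By \eqref{eq:second}, the second term of $R(\phi_\eps)$ equals $-\pi\Gamma \int v^2 \nu$. By \eqref{eq:first}, \eqref{eq:lambda}, and
dominated convergence,
\[
\frac{\eps L^2}{2} \int_P w (\phi_\eps')^2 \, dx \to \Gamma \int_\R (v')^2 \, dy .
\]
Outside $P$, we have $w (\phi_\eps')^2 \le C_\tau (f')^2$. Hence
\[
\eps L^2 \int_{\R \setminus P} w (\phi_\eps')^2 \, dx \le C_\tau \eps + C_\tau \sum_n \frac{\eps}{r_n} \int_{\tau_0 < r_n |y| < \tau} (q')^2 \, dy .
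\]
In the last integral, $(q')^2 = (2vv' - \ell')^2 \le CL((v')^2 + (\ell')^2)$. Since $\eps L/r_n \le 2$ and $v', \ell' \in L^2(\R)$, the right-hand
side tends to $0$.

\step{3}{estimate the nonlocal term}
Write $Lf - U = g + \sum_n h_n$, where
\[
g = (\chi_0 - 1) U + \sum_n \chi_n (B_n - B_n(a_n)), \qquad h_n = \chi_n (B_n(a_n) - \gamma_n q_n).
\]
The functions in the sum defining $g$ have Lipschitz constants at most $C$, by \eqref{eq:U} and $|x\chi'| \le 1$, and supports of length at most $2\tau$.
Applying Young's inequality to $U = K * \mu$ for the remaining term, we obtain
\[
\sqrt{Q(g)} \le C \|g\|_{H^1} \le C \sqrt\tau + C \|K\|_{H^1(\{|x| > 1/(2\tau)\})},
\]
which tends to $0$ with $\tau$. As $q$ is bounded, we have $|h_n| \le C$ and
\[
|h_n(x) - h_n(x')| \le |\gamma_n| |q_n(x) - q_n(x')| + C |\chi_n(x) - \chi_n(x')|.
\]
Thus $[h_n] \le |\gamma_n| [q] + C\tau$ and $\|h_n\|_{L^2}^2 \le C\tau$. For $k \neq n$, the supports of $h_k$ and $h_n$ have distance at least
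$2\rho$, so the corresponding mixed term in $[\sum_n h_n]^2$ is
\[
-\frac1\pi \int_\R \int_\R \frac{h_k(x) h_n(x')}{(x - x')^2} \, dx \, dx' = O(\tau^2).
\]
Hence $Q(\sum_n h_n) \le \Gamma [q]^2 + C\tau$ by \eqref{eq:Q}. The triangle inequality for $\sqrt Q$ gives
$\frac12 Q(Lf - U) \le \frac12 \Gamma [q]^2 + \omega(\tau)$. Together with Step 2, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of the energy expansions}

\begin{proof}[Proof of Theorems \ref{thm:gamma} and \ref{thm:renormalised}, for both models]
The case $N = 0$ is trivial, so let $N \ge 1$. For the lower bound in Theorem \ref{thm:gamma}, take $b^\eps \to a$ from
Lemma \ref{lem:locate}, and combine \eqref{eq:reduction} with Proposition \ref{prop:lower}.
For the upper bound, combine \eqref{eq:reduction} with Proposition \ref{prop:upper}. The resulting functions satisfy
\[
\|\phi_\eps - \phi_0\|_{L^2(\R)}^2 \le C \|f_\eps\|_{L^2(\R)}^2 \le C E_\eps(\phi_\eps) \to 0
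\]
by \eqref{eq:Q}. Theorem \ref{thm:renormalised} follows from \eqref{eq:reduction} and the same two propositions with $b^\eps = a$.
\end{proof}

Since every argument was given for the functional \eqref{eq:common}, Theorem \ref{thm:unconfined} is proved as well.

\end{document}
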